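# Order isomorphisms of effect algebras of atomic JBW-algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roelands and Wortel described the order isomorphisms between effect algebras of atomic JBW-algebras. We give a short proof of their full theorem from textbook facts. After a change of variable, an order isomorphism acts on the value of each normal pure state by a scalar function, and one subtraction shows that these functions satisfy Cauchy's equation. The proof uses no earlier theorem on nonlinear order isomorphisms, no classification of factors and no projective geometry.

## 1. The theorem and its earlier proofs

For a JBW-algebra $M$ with unit $e$, write $E(M)=[0,e]$ for the set of *effects* and $M_+^\circ$ for the set of positive invertible elements. Put $U_ab=2a\circ(a\circ b)-a^2\circ b$. For operators, $U_ab=aba$. An *order isomorphism* is a bijection that preserves order in both directions. It is not assumed to be linear or continuous.

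An *atom* is a minimal nonzero projection, and $M$ is *atomic* if every nonzero projection dominates an atom. Such an algebra is an $\ell^\infty$-direct sum of atomic factors [AS, Proposition 3.45], and each atom lies in one factor. The one-dimensional factors are those spanned by central atoms. Let $M_E$ be the direct sum of the other factors.

For $t<1$, $z\in N_+^\circ$ and a Jordan isomorphism $J:M\to N$, put
$$
F_{t,z,J}(x)=\varphi_t\Big(U_{(e+z^2)^{1/2}}\big(e-(e+U_{z^{-1}}Jx)^{-1}\big)\Big),
\qquad \varphi_t(\lambda)=\frac{\lambda}{t\lambda+1-t}.
$$

**Theorem** (Roelands–Wortel [RW, Theorem 4.8]). *Let $M,N$ be atomic JBW-algebras and let $f:E(M)\to E(N)$ be an order isomorphism.*

1. *The factors of $M$ and $N$ can be indexed by one set, $M=\bigoplus_{i\in I}M_i$ and $N=\bigoplus_{i\in I}N_i$, so that $f((x_i)_i)=(f_i(x_i))_i$. For each $i$, either $M_i$ and $N_i$ are both one-dimensional and $f_i$ is an increasing bijection of $[0,1]$, or neither is one-dimensional and $f_i=F_{t_i,z_i,J_i}$ for some $t_i<1$, $z_i\in(N_i)_+^\circ$ and Jordan isomorphism $J_i:M_i\to N_i$.*
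2. *If $M_E$ is a finite direct sum of factors, then the restriction of $f$ to $E(M_E)$ is a single map $F_{t,z,J}$, with $t<1$, $z\in(N_E)_+^\circ$ and a Jordan isomorphism $J:M_E\to N_E$.*
3. *If in addition $M$ has no central atoms, then $f=F_{t,z,J}$.*

### Previous work

For complex $B(H)$ the description is due to Šemrl [S1]. Drnovšek [D] shortened the proof by reducing it to Molnár's theorem on the positive cone [Mol]. Mori and Šemrl [MS] obtained a neater formula by holomorphic methods. Recently Šemrl [S2] gave a simpler proof of that formula for real and complex Hilbert spaces. It uses the fundamental theorem of projective geometry and treats dimension two separately. Mori [Mor] and El Khatiri [EK] have related results for von Neumann algebras and AW\*-algebras. These proofs do not cover general spin factors, quaternionic factors or the exceptional factor.

To my knowledge, the only previous proof of the full theorem is that of [RW].

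### What is new

The contribution here is the proof. Each of the three substantial parts of the known argument is replaced by a short direct one.

| Task | In [RW] | Here |
|---|---|---|
| Factors are preserved | A theory of order products and central projections | Two atoms of a factor yield a third (Lemma 2(b), Step 1) |
| Invertibility is preserved in a factor | Classification of type I factors, and Douglas' lemma over $\mathbb R$, $\mathbb C$ and $\mathbb H$ | Baire's theorem (Lemma 2(a)) |
| The induced map of cones is linear | The theorem of van Imhoff and Roelands [IR], which rests on the theory of extreme half-lines and inf-sup hulls [NS, LGI] | One scalar identity (Steps 2 and 3) |

The first two replacements both come from the parallelogram law for $b\mapsto U_b$. The third is the main simplification. It gives linearity on the whole cone at once, with no approximation by elements of finite rank. All factors other than $\mathbb R$ are treated alike.

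Several ideas are borrowed:

- Recognising extreme rays by totally ordered intervals goes back to Noll and Schäffer [NS]. Cauchy's equation also occurs in that theory, after the geometric analysis; see [LGI].
- Testing invertibility against atoms, and the final passage to non-invertible effects, are as in [RW].
- The substitution $x=(e+a)^{-1}$ is Drnovšek's [D].
- Lemma 1(e) is a Jordan form of the Busch–Gudder formula for the strength of an effect [BG].
- Walsh [W] also studies nonlinear order isomorphisms through the state space.
- Step 4 is the standard proof of Kadison's theorem [K] in this setting.

## 2. Textbook facts

We use the functional calculus, the spectral theorem [AS, Theorem 2.20], and the following facts about a JBW-algebra $M$.

**(F1)** The cone $M_+$ is norm closed, and $\|a\|\le1$ if and only if $-e\le a\le e$. Inversion is a continuous order-reversing bijection of $M_+^\circ$. The extreme points of $E(M)$ are the projections. See [AS, Chapter 1].

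**(F2)** Each $U_a$ is a positive linear map, $U_ae=a^2$, and $U_{U_ab}=U_aU_bU_a$. For invertible $a,b$ we have $U_a^{-1}=U_{a^{-1}}$ and $(U_ab)^{-1}=U_{a^{-1}}b^{-1}$. If $a,b$ are continuous functions of one element, then $U_aU_b=U_{a\circ b}$. See [AS, Chapter 1].

**(F3)** Let $c$ be a projection. Then $U_cM$ is a JBW-subalgebra with unit $c$, and $U_dU_c=U_d$ for projections $d\le c$. If $a\ge0$ and $U_ca=0$, then $a=U_{e-c}a$. A nonzero projection $p$ is an atom if and only if $U_pM=\mathbb Rp$. See [AS, 1.38, 2.9, 2.26, 3.29].

**(F4)** If $p,q$ are atoms of a factor, then $q=U_sp$ for some $s$ with $s^2=e$. This is comparison of projections, applied to minimal ones. See [HS, 5.2.13, 5.3.2].

## 3. Three lemmas

From now on all algebras are atomic. For an atom $p$, define $\omega_p$ by
$$U_pa=\omega_p(a)\,p .$$
This is a positive linear functional with $\omega_p(e)=\omega_p(p)=1$. For operators it is the vector state belonging to $p$. Write $p\prec a$ if $\varepsilon p\le a$ for some $\varepsilon>0$. By the spectral theorem and atomicity, every nonzero $a\ge0$ has an atom $p\prec a$.

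**Lemma 1.** *Let $p$ be an atom of $M$ and let $a,b\in M$.*

(a) *If $\omega_q(a)\ge0$ for all atoms $q$, then $a\ge0$. In particular, the $\omega_q$ separate the points of $M$.*

(b) *If $a\ge0$, and $\omega_q(a)=0$ for every atom $q$ with $\omega_q(p)=0$, then $a=\omega_p(a)p$.*

(c) *For nonzero $a\ge0$, the interval $[0,a]$ is totally ordered if and only if $a$ is a multiple of an atom. Moreover $[0,p]=\{\lambda p:0\le\lambda\le1\}$.*

(d) *Either $U_bp=0$, or $U_bp=\omega_p(b^2)\,r$ for an atom $r$.*

(e) *For $a\ge0$ and $\lambda\ge0$,*
$$\frac{p}{1+\lambda}\le(e+a)^{-1}\iff\omega_p(a)\le\lambda .$$

*Proof.* (a) We show more generally that if $c$ is a projection and $\omega_q(a)\ge0$ for all atoms $q\le c$, then $U_ca\ge0$. Otherwise the spectral theorem in $U_cM$ gives a nonzero projection $d\le c$ and an $\varepsilon>0$ with $U_dU_ca\le-\varepsilon d$. Applying $U_q$ for an atom $q\le d$ gives $\omega_q(a)\le-\varepsilon$, a contradiction.

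(b) Every atom $q\le e-p$ has $\omega_q(p)=0$, since $p\le e-q$. The statement just proved, applied to $\pm a$ and $c=e-p$, gives $U_{e-p}a=0$. Hence $a=U_pa$ by (F3).

(c) By (b), $[0,\lambda p]$ consists of multiples of $p$. Conversely, suppose that $[0,a]$ is totally ordered. Choose an atom $q$ and an $\varepsilon>0$ with $\varepsilon q\le a$. For small $\delta>0$ we have $\varepsilon q\not\le\delta a$. Hence $\delta a\le\varepsilon q$, so $a\in\mathbb Rq$.

(d) Suppose $u=U_bp\ne0$, and put $\mu=\omega_p(b^2)$. From $U_u=U_bU_pU_b$ we get $U_uM\subseteq\mathbb Ru$ and $u^2=U_ue=\mu u$. So $\mu\neq0$, and $r=u/\mu$ is a projection with $U_rM=\mathbb Rr$.

(e) Apply the order automorphism $U_b$ with $b=(e+a)^{1/2}$. By (d), the left-hand inequality becomes $\frac{1+\omega_p(a)}{1+\lambda}\,r\le e$ for an atom $r$. ∎

**Lemma 2.** *Let $M$ be an atomic factor.*

(a) *An element $x\ge0$ is invertible if and only if $q\prec x$ for every atom $q$.*

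(b) *For distinct atoms $p,q$ there is an atom $r\notin\{p,q\}$ with $r\prec p+q$ and $0<\omega_p(r)<1$.*

*Proof.* Given atoms $p,q$, choose $s$ as in (F4), so $\|s\|=1$. Since $b\mapsto U_b$ is quadratic, the parallelogram law gives
$$
U_{b+\varepsilon s}\,p+U_{b-\varepsilon s}\,p=2U_bp+2\varepsilon^2q\qquad(b\in M,\ \varepsilon>0).\tag{1}
$$

(a) An invertible $x\ge0$ dominates a positive multiple of $e$, so the condition is necessary. Conversely, assume the condition and fix an atom $p$. By Lemma 1(d), the closed sets $\{b:U_bp\le nx\}$, $n\ge1$, cover $M$. By Baire's theorem one of them contains a closed ball, with centre $b$ and radius $\varepsilon>0$, say. Then (1) gives $\varepsilon^2q\le nx$ for every atom $q$. Thus $\omega_q(nx-\varepsilon^2e)\ge0$ for every $q$, and $nx\ge\varepsilon^2e$ by Lemma 1(a).

(b) The positive elements $u_\pm=U_{e\pm\varepsilon s}\,p$ tend to $p$ as $\varepsilon\to0$. Fix $\varepsilon\in(0,1)$ so small that $\omega_p(u_\pm)>0$ and $u_\pm\notin\mathbb Rq$. By (1), $u_++u_-=2p+2\varepsilon^2q$, so one of $u_\pm$ is not in $\mathbb Rp$. By Lemma 1(d) it is a positive multiple of an atom $r$. Then $r\notin\{p,q\}$, $r\prec p+q$ and $0<\omega_p(r)\le1$.

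If $\omega_p(r)=1$, then $U_p(e-r)=0$, so $e-r=U_{e-p}(e-r)\le e-p$. This gives $p\le r$, which is impossible for distinct atoms. ∎

The last lemma rewrites the formula in the theorem. For an effect $x$, put
$$x^{(n)}=x+\tfrac1n(e-x).$$
These are invertible effects, and they decrease to $x$ in norm. The map $a\mapsto(e+a)^{-1}$ is an order anti-isomorphism from $M_+$ onto the invertible effects.

**Lemma 3.** *$F=F_{t,z,J}$ is a well-defined norm-continuous map $E(M)\to E(N)$, and*
$$
F\big((e+a)^{-1}\big)=(e+U_yJa)^{-1}\quad(a\ge0),\qquad\text{where } y=\sqrt{1-t}\;z\circ(e+z^2)^{-1/2}.
$$
*Every $y\in N_+^\circ$ arises in this way, for any prescribed $t<1-\|y\|^2$.*

*Proof.* Put $b=(e+z^2)^{1/2}$ and write $F(x)=\varphi_t(w(x))$. The map $w$ is continuous on $E(M)$. For $x=(e+a)^{-1}$, the element $v=U_{z^{-1}}Jx$ has inverse $z^2+U_zJa$. Since $e-(e+v)^{-1}=(e+v^{-1})^{-1}$, (F2) gives
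$$
w(x)^{-1}=U_{b^{-1}}(b^2+U_zJa)=e+\tfrac1{1-t}\,U_yJa .
$$
So $w(x)$ is an effect for invertible $x$, and by continuity for all $x\in E(M)$. As $\varphi_t$ is a continuous self-map of $[0,1]$, the first assertion follows. The formula follows from $\varphi_t(w)^{-1}=te+(1-t)w^{-1}$. For the last assertion take $z=y\circ((1-t)e-y^2)^{-1/2}$. ∎

## 4. Proof of the theorem

### Step 1. Reduction to factors

By Lemma 1(c), the atoms are the maximal elements among the effects $x$ for which $[0,x]$ is totally ordered. So $p\mapsto p':=f(p)$ is a bijection between the atoms of $M$ and those of $N$, and $f$ maps the segment $[0,p]$ increasingly onto $[0,p']$. In particular,
$$p\prec x\iff p'\prec f(x).\tag{2}$$

Let $p\ne q$ be atoms in one factor of $M$, and take $r$ from Lemma 2(b). Suppose that $p'$ and $q'$ lie in different factors. Then $p'+q'$ is an effect, say $f(x)$. Since $x\ge p$ and $x\ge q$, we have $2x\ge p+q$. Hence $r\prec x$, and so $r'\prec p'+q'$. Taking components in the factor containing $r'$ gives $r'\prec p'$ or $r'\prec q'$. Thus $r'\in\{p',q'\}$, a contradiction.

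The same argument applies to $f^{-1}$. We can therefore index the factors so that $p\in M_i$ if and only if $p'\in N_i$. An effect $x$ lies in $M_i$ exactly when all atoms $p\prec x$ do. So by (2), $f$ restricts to order isomorphisms $f_i:E(M_i)\to E(N_i)$. The component $x_i$ of an effect $x$ is the largest element of $E(M_i)$ below $x$, and therefore $f(x)_i=f_i(x_i)$.

A factor is one-dimensional exactly when its unit is an atom. So $M_i$ is one-dimensional if and only if $N_i$ is, and then $f_i$ is an increasing bijection of $[0,1]$.

To finish part 1, **we may now assume that $M$ and $N$ are factors of dimension greater than one.**

### Step 2. Reduction to scalar functions

By (2) and Lemma 2(a), $f$ maps the invertible effects onto the invertible effects. So we can define an order isomorphism $g:M_+\to N_+$, and for each atom $p$ an increasing bijection $k_p$ of $[0,\infty)$, by
$$
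f\big((e+a)^{-1}\big)=(e+g(a))^{-1},\qquad f\Big(\frac p{1+\lambda}\Big)=\frac{p'}{1+k_p(\lambda)} .
$$
By Lemma 1(e), applied in $M$ and in $N$, we have $\omega_p(a)\le\lambda$ if and only if $\omega_{p'}(g(a))\le k_p(\lambda)$. This holds for every $\lambda\ge0$, so
$$
\omega_{p'}(g(a))=k_p(\omega_p(a))\qquad(a\ge0).\tag{3}
$$

### Step 3. The scalar functions are linear

Fix an atom $p$ and numbers $\alpha,\beta\ge0$. Since $g$ is increasing and maps onto $N_+$, there is an $a\ge0$ with
$$
g(a)=g\big(\alpha p+\beta(e-p)\big)-g\big(\beta(e-p)\big).
$$
Let $q$ be any atom and put $\theta=\omega_q(p)$. Applying $\omega_{q'}$ and using (3), we get
$$
k_q(\omega_q(a))=k_q\big(\alpha\theta+\beta(1-\theta)\big)-k_q\big(\beta(1-\theta)\big).\tag{4}
$$
When $\theta=0$, this says that $\omega_q(a)=0$. When $q=p$, so that $\theta=1$, it says that $\omega_p(a)=\alpha$. Hence $a=\alpha p$ by Lemma 1(b). Substituting this into (4) gives
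$$
k_q\big(\alpha\theta+\beta(1-\theta)\big)=k_q(\alpha\theta)+k_q\big(\beta(1-\theta)\big)
$$
for all atoms $p,q$ and all $\alpha,\beta\ge0$.

Now fix $q$. Since $q\ne e$, there is another atom, so Lemma 2(b) provides an atom $p$ with $0<\omega_q(p)<1$. For this $p$, the numbers $\alpha\theta$ and $\beta(1-\theta)$ range independently over $[0,\infty)$. Thus $k_q$ is additive. Being increasing, it is linear.

By (3) and Lemma 1(a), $g$ is additive and positively homogeneous. Hence $T(a-b)=g(a)-g(b)$, for $a,b\ge0$, defines a linear order isomorphism $T:M\to N$ extending $g$.

### Step 4. The Jordan isomorphism

We have $T^{-1}e\le\lambda e$ for some $\lambda>0$, so $Te\ge\lambda^{-1}e$. Put $y=(Te)^{1/2}\in N_+^\circ$ and $J=U_{y^{-1}}T$. Then $J$ is a unital linear order isomorphism. By (F1) it is isometric and preserves projections. It also preserves orthogonality of projections $c,d$, which is the relation $c+d\le e$.

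Hence $J(a^2)=(Ja)^2$ whenever $a$ is a linear combination of orthogonal projections. Such elements are norm dense by the spectral theorem. So $J$ is a Jordan isomorphism, and $T=U_yJ$.

### Step 5. Conclusion

Take any $t<1-\|y\|^2$. By Lemma 3 there is a $z\in N_+^\circ$ such that $F=F_{t,z,J}$ agrees with $f$ on the invertible effects. Since the positive cone is closed, the norm limit of a decreasing sequence is its infimum. As $f$ preserves infima, every effect $x$ satisfies
$$
f(x)=\inf_n f(x^{(n)})=\lim_n F(x^{(n)})=F(x).
$$
This proves part 1.

Return now to general $M$ and $N$. If $M_E$ has finitely many factors, choose one $t<1$ with $t<1-\|y_i\|^2$ for all of them. The corresponding element $z=(z_i)$ lies in $(N_E)_+^\circ$, and $J=\bigoplus J_i$ is a Jordan isomorphism $M_E\to N_E$. The map $F_{t,z,J}$ is computed componentwise, so it is the restriction of $f$ to $E(M_E)$. This proves part 2. Part 3 is the case $M=M_E$, in which $N=N_E$ by Step 1. ∎

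**Remark (the converse).** Every $F=F_{t,z,J}$ is an order isomorphism. Indeed, with $y$ as in Lemma 3, the argument of Step 4 writes $(U_yJ)^{-1}$ as $U_{\tilde y}\tilde J$. Lemma 3 then supplies a corresponding continuous map $\tilde F:E(N)\to E(M)$. On invertible effects, $F$ and $\tilde F$ are increasing and mutually inverse. Approximating $x$ by $x^{(n)}$ extends both properties to all effects. Products of order isomorphisms are order isomorphisms, so the maps in part 1 are exactly the order isomorphisms $E(M)\to E(N)$.
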